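\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[comma,round]{natbib}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{exam}{Example}[section]

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bbR}{\mathbb{R}}
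\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrL}{\mathscr{L}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\Tc}{\mathcal{T}_{\mathfrak{c}}}
\newcommand{\Tbc}{\mathcal{T}_{\mathfrak{bc}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Minimax and dynamic programming for\\ causal distributionally robust control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the full minimax problem of distributionally robust optimization in continuous time.
A decision maker acts on the path she observes, and nature chooses the law of this path near a reference diffusion in adapted Wasserstein distance.
The known dynamic duality formulas evaluate a fixed policy.
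Their state contains the reference path, which is not observed, and this obstructs the optimization over policies.
For the Cameron--Martin cost, additive noise and arbitrary bounded measurable losses, we prove that the obstruction disappears above an explicit, dimension-free level of the penalty, and hence on all small balls: nature gains nothing by hiding the reference path.
We obtain a minimax theorem for adapted Wasserstein balls, an exact dynamic programming principle that needs no convexity, and a finite-dimensional Isaacs equation for robust control and stopping.
An Ornstein--Uhlenbeck example shows that minimax and dynamic programming both fail for weaker penalties, and that our threshold has the correct order as the mean reversion vanishes.
\end{abstract}

\section{Introduction}
Einstein held that nature is \emph{subtle, but not malicious} \citep{pais}.
A decision maker who distrusts her model assumes the opposite.
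In distributionally robust optimization (DRO) she chooses a policy, and nature answers with the worst model near a reference model \(\mu\).
When decisions are taken over time, nearness is naturally measured by the adapted Wasserstein distance, which takes the flow of information into account.
This leads to the constrained and penalized problems
\begin{equation}\label{eqn-main}
\begin{aligned}
V(\delta)&=\inf_{\alpha}\sup_{\nu\in\cB_{\delta}}E_{\nu}[f(Y,\alpha(Y))],\\
U(\lambda)&=\inf_{\alpha}\sup_{\nu}\bigl\{E_{\nu}[f(Y,\alpha(Y))]-\lambda\Tbc(\mu,\nu)\bigr\}.
\end{aligned}
\end{equation}
Here \(\alpha\) is a non-anticipative policy, \(\Tbc\) is the bi-causal transport cost, and \(\cB_{\delta}=\{\nu:\Tbc(\mu,\nu)\leq\delta\}\).

\citet{jiang} solved the inner maximization by dynamic programming in the pair \((X,Y)\), where \(X\sim\mu\) is the reference path and \(Y\sim\nu\) is its perturbation.
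In this paper we treat the outer minimization, which presents two difficulties.
First, the decision maker sees only \(Y\).
Inserting a minimization over actions into the recursion would let her use \(X\) as well.
Problem \eqref{eqn-main} is thus a game with asymmetric information, whose natural state is the conditional law of \(X\) given \(Y\).
Second, adapted Wasserstein balls are in general not convex, so the usual minimax theorems do not apply to them.

We work in the continuous-time setting of \citet{jiang} with additive noise:
\begin{equation}\label{eqn-sde}
\mathrm{d}X_{t}=b(t,X)\md t+\mathrm{d}B_{t},\quad X_{0}=0,\qquad c(x,y)=\|x-y\|_{H^{1}_{0}}^{2}.
\end{equation}
The drift may be nonlinear and path-dependent.
Let \(K\) be a scale-invariant bound on its first two derivatives (Assumption~\ref{asmp-b}), and put
\begin{equation}\label{eqn-kappa}
\kappa=(100\,Ke^{12K})^{-2}.
\end{equation}
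Let the loss \(f\) be Borel with values in \([0,M]\).
Our main results hold for every \(\lambda\geq M/\kappa\), and for all sufficiently small \(\delta\).
\begin{enumerate}[label=(\roman*)]
\item Every worst-case causal coupling is bi-causal, and under it \(X\) can be read off from the past of \(Y\) (Proposition~\ref{prop-max}).
\item If the problem is convex in the policy, the infimum and the supremum in \eqref{eqn-main} can be exchanged, and a least favorable model exists (Theorem~\ref{thm-minimax}).
\item Without any convexity, the decision maker does exactly as well as if she observed \(X\).
The value is therefore given by a backward recursion with no belief variable (Theorem~\ref{thm-dpp}).
\item For Markovian control and stopping problems, the value is given by the viscosity solution of an Isaacs equation in finite dimension (Theorem~\ref{thm-isaacs}).
\end{enumerate}
These are exact identities, valid for a fixed radius or penalty.
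A threshold is necessary: Theorem~\ref{thm-sharp} shows that (ii) and (iii) fail for an Ornstein--Uhlenbeck model with \(M/\lambda=7200K^{-2}\).
Thus \(\kappa\) has the optimal order as \(K\to0\).
Continuous time is also essential, since the discrete-time analogue of (iii) can fail for every \(\lambda\) (Example~\ref{exam-disc}).

The proofs rest on one estimate.
Write a causal perturbation as \(Y=X+\int_{0}^{\cdot}u_{t}\md t\), and call \(u_{t}-E[u_{t}|\cF^{Y}_{t}]\) its hidden part.
Nature pays for the hidden part quadratically.
What it buys is a bias in the observer's estimate of the drift \(b(t,X)\).
We show that this bias, tested against any BMO process, is \emph{also} quadratic in the hidden part.
Optimal perturbations are small in BMO when \(M/\lambda\) is small, and then the price exceeds the gain.

We close with the limits of our results.
We do not treat state-dependent or uncertain volatility, we do not solve \eqref{eqn-main} below the threshold, and the numerical constant in \eqref{eqn-kappa} is far from optimal.

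\subsection{Related literature}
For static Wasserstein DRO we refer to \citet{blanchet}.
The multistage problem over adapted Wasserstein balls goes back to \citet{analui}.
Dual formulas for its inner problem were obtained in \citet{han,gao,jiang}, and small-radius expansions in \citet{bartl,jiangobloj,sauldubois}.
In continuous time, \citet[Theorem 5.1 and Proposition 5.3]{jiang} assumes a classical solution of a path-dependent Hamilton--Jacobi--Bellman equation, and deduces from its regularity that a worst-case coupling is bi-causal.
We cannot assume such regularity, because the loss of a general policy is only measurable.
In the discrete-time stopping problem of that paper, the stopper and nature both maximize, so no game arises.

Exact results on the outer problem have used additional structure.
\citet{gao} derive a dynamic program for linear problems with a stagewise independent reference, in which case the past of \(X\) is irrelevant; see also \citet{yang} for a single decision with side information.
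\citet{mirmominov} point out that non-convexity leaves the exchange of infimum and supremum in \eqref{eqn-main} unclear.
They pass to a stronger, rectangular distance.
For it they prove a dynamic programming principle with controls depending on both \(X\) and \(Y\), and a minimax theorem for semi-separable convex losses.
The continuous-time ambiguity sets of \citet{gim} are rectangular as well.
That hidden information generally enlarges the state space is well known for differential games \citep{cardaliaguet}.
For causal transport with two fixed marginals, \citet{backhoff26} obtain a master equation in the filter of the source.
To our knowledge, Theorems~\ref{thm-minimax}, \ref{thm-dpp} and~\ref{thm-isaacs} are the first exact results of their kind for \eqref{eqn-main} with a general diffusion drift.

When \(b=0\), the causal and bi-causal costs both equal twice the relative entropy \citep{follmer,lehec,lassalle}, and \eqref{eqn-main} is the robust control problem of \citet{hansen}.
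A discrete-time counterpart of this coincidence is in \citet{backhoff17}.
Our starting point is the innovation argument behind the case \(b=0\), where no bias appears.
Result (iii) is a stochastic relative of certainty equivalence in \(H^{\infty}\) control \citep{basar}, and hidden states raise similar issues in contract theory \citep{williams}.
The idea of improving a policy on a rare event, used in Lemma~\ref{lem-inter}, is borrowed from \citet{kakade}.

\subsection{Outline}
Section~\ref{sec-pre} collects notation and tools.
Section~\ref{sec-hidden} contains the main estimate.
We prove the minimax theorem in Section~\ref{sec-minimax} and the dynamic programming principle in Section~\ref{sec-dpp}.
Section~\ref{sec-isaacs} derives the Isaacs equation, and Section~\ref{sec-sharp} gives the counterexamples.

\section{Preliminaries}\label{sec-pre}
Let \(\cX=C_{0}([0,T];\bbR^{d})\), with canonical filtration \((\cF_{t})\) and seminorms \(\|x\|_{t}=\sup_{s\leq t}|x_{s}|\).
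We write \(\scrP(\cX)\) for the set of Borel probability measures, \(\nu(F)=\int F\md\nu\), \(\|\nu-\nu'\|_{\TV}=\sup_{D}|\nu(D)-\nu'(D)|\), and \(\Ent\) for relative entropy.
Set
\[
c_{s,t}(x,y)=\int_{s}^{t}\Bigl|\frac{\mathrm{d}}{\mathrm{d}r}(y_{r}-x_{r})\Bigr|^{2}\md r
\]
if \(y-x\) is absolutely continuous on \([s,t]\), and \(c_{s,t}=+\infty\) otherwise.
These functions are lower semi-continuous, and \(c=c_{0,T}\).
The constant \(C\) may change from line to line.

\subsection{Causal optimal transport}
\begin{defn}
A coupling \(\pi\) of \(X\sim\mu\) and \(Y\sim\nu\) is \emph{causal} if, for every \(t\), the paths \(Y_{\cdot\wedge t}\) and \(X\) are conditionally independent given \(X_{\cdot\wedge t}\).
It is \emph{bi-causal} if this also holds with \(X\) and \(Y\) exchanged.
The infima of \(E_{\pi}[c]\) over these two classes are \(\Tc(\mu,\nu)\) and \(\Tbc(\mu,\nu)\).
\end{defn}

Throughout, \(\mu\) is the law of the solution of \eqref{eqn-sde}, the following assumption is in force, and \(\kappa\) is given by \eqref{eqn-kappa}.

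\begin{asmp}\label{asmp-b}
The drift \(b:[0,T]\times\cX\to\bbR^{d}\) is Borel and \(b(\cdot,0)\) is bounded.
There are \(K>0\) and linear maps \(Db(t,x)\) such that, for all \(t,x,z\),
\[
|b(t,x+z)-b(t,x)|\leq\frac{K}{T}\|z\|_{t},\qquad
|b(t,x+z)-b(t,x)-Db(t,x)z|\leq\frac{K}{T^{3/2}}\|z\|_{t}^{2}.
\]
\end{asmp}

The map \(\sB(x)=x-\int_{0}^{\cdot}b(t,x)\md t\) is a homeomorphism of \(\cX\) which sends \(\mu\) to the Wiener measure.
Both \(\sB\) and its inverse are non-anticipative.
Hence a coupling with first marginal \(\mu\) is causal if and only if \(\sB(X)\) is a Brownian motion in the filtration of \((X,Y)\).

\begin{defn}
A \emph{perturbation} consists of a probability space with a filtration \(\bG=(\cG_{t})\) satisfying the usual conditions, a \(\bG\)-Brownian motion \(B\), and a progressive process \(u\) with \(E\int_{0}^{T}|u_{t}|^{2}\md t<\infty\).
We let \(X\) solve \eqref{eqn-sde}, put \(Y=X+\int_{0}^{\cdot}u_{t}\md t\), and write \(\bF^{Y}=(\cF_{t}^{Y})\) for the augmented filtration of \(Y\).
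The perturbation, and the law of \((X,Y)\), are called \emph{revealing} if \(X\) is \(\bF^{Y}\)-adapted.
\end{defn}

The laws of perturbations are exactly the causal couplings of finite cost with first marginal \(\mu\).
We denote this set by \(\cC\), put \(\cC_{R}=\{\pi\in\cC:E_{\pi}[c]\leq R\}\), and write \(\nu_{\pi}\) for the second marginal of \(\pi\).
A revealing coupling is bi-causal, since by path continuity \(X_{\cdot\wedge t}\) is almost surely a function of \(Y_{\cdot\wedge t}\).

\subsection{Entropy, filtering and minimax}
We recall four classical results.
The first is F\"ollmer's bound; see \citet[Proposition 1]{lehec}.

\begin{prop}\label{prop-follmer}
If \(B\) is a \(\bG\)-Brownian motion and \(\beta\) is \(\bG\)-progressive, the law of \(B+\int_{0}^{\cdot}\beta_{t}\md t\) has entropy at most \(\frac12E\int_{0}^{T}|\beta_{t}|^{2}\md t\) relative to the Wiener measure.
\end{prop}

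\begin{thm}[\citealp{fkk}]\label{thm-fkk}
In the same setting, let \(E\int_{0}^{T}|\beta_{t}|^{2}\md t<\infty\) and \(Y=B+\int_{0}^{\cdot}\beta_{t}\md t\).
Let \(\hat\beta_{t}\) be a progressive version of \(E[\beta_{t}|\cF^{Y}_{t}]\).
Then the innovation \(\tilde B=Y-\int_{0}^{\cdot}\hat\beta_{t}\md t\) is an \(\bF^{Y}\)-Brownian motion.
Every square-integrable \(\bF^{Y}\)-martingale is a constant plus a stochastic integral with respect to \(\tilde B\).
\end{thm}

We say that a \(\bG\)-progressive process \(g\) is \emph{\(m\)-BMO in \(\bG\)} if \(E[\int_{t}^{T}|g_{s}|^{2}\md s|\cG_{t}]\leq m\) for every \(t\).
The energy inequalities \citep{kazamaki} then give
\begin{equation}\label{eqn-energy}
E\Bigl[\Bigl(\int_{t}^{T}|g_{s}|^{2}\md s\Bigr)^{k}\Big|\cG_{t}\Bigr]\leq k!\,m^{k},\qquad k\geq1.
\end{equation}

\begin{thm}[\citealp{fan}]\label{thm-fan}
Let \(\mathscr{J}\) be a family of real upper semi-continuous concave functions on a compact convex set.
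If every convex combination of two members of \(\mathscr{J}\) dominates a member of \(\mathscr{J}\), then \(\inf_{J\in\mathscr{J}}\max J=\max\inf_{J\in\mathscr{J}}J\).
\end{thm}

\subsection{Worst-case expectations}
Call \(\Psi:\cX\times\cX\to\bbR\) \emph{regular at time \(t\)} if it is bounded, universally measurable, depends only on the paths up to \(t\), and is Lipschitz in \(x\) uniformly in \(y\).
In particular, every bounded Borel function of \(y\) is regular at time \(T\).

\begin{lem}\label{lem-basic}
Let \(R\geq0\).
\begin{enumerate}[label=(\roman*)]
\item The set \(\cC_{R}\) is convex and weakly compact. The cost \(\Tc(\mu,\nu)\) is attained when it is finite.
\item For \(\pi\in\cC\) we have \(\Ent(\nu_{\pi}|\mu)\leq\frac12(1+K)^{2}E_{\pi}[c]\). Hence \(\sup_{\pi\in\cC_{R}}\nu_{\pi}(D)\to0\) as \(\mu(D)\to0\).
\item If \(\nu=p\mu\) with \(p\) and \(1/p\) bounded, then \(\Tc(\mu,\nu)\leq C\mu((p-1)^{2})\), where \(C\) depends only on \(K\).
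\item A function \(\Psi\) regular at time \(t\) can be approximated in \(L^{1}(\pi)\), uniformly over \(\pi\in\cC_{R}\), by continuous functions of the paths up to \(t\) bounded by \(\sup|\Psi|\). In particular, \(\pi\mapsto E_{\pi}[\Psi]\) is continuous on \(\cC_{R}\).
\item Revealing couplings are weakly dense in \(\cC_{R}\).
\end{enumerate}
\end{lem}

\begin{proof}
(i) Tightness holds because \(X\sim\mu\) and Cameron--Martin balls are compact.
The condition that \(\sB(X)\) be a Brownian motion in the joint filtration is preserved by mixtures and weak limits, and \(c\) is lower semi-continuous.

(ii) We have
\begin{equation}\label{eqn-BY}
\sB(Y)=B+\int_{0}^{\cdot}u'_{t}\md t,\qquad u'_{t}=u_{t}+b(t,X)-b(t,Y),
\end{equation}
and \(\int_{0}^{T}|u'_{t}|^{2}\md t\leq(1+K)^{2}c(X,Y)\).
Apply Proposition~\ref{prop-follmer}, and then the inequality \(\nu(D)\log(1/\mu(D))\leq\Ent(\nu|\mu)+\log2\).

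(iii) By Girsanov's theorem, under \(\nu\) we can write \(\sB(Y)=B+\int_{0}^{\cdot}u'_{t}\md t\), where \(B\) is a Brownian motion and \(E\int_{0}^{T}|u'_{t}|^{2}\md t=2\Ent(\nu|\mu)\leq2\mu((p-1)^{2})\).
Put \(X=\sB^{-1}(B)\) and define \(u\) by \eqref{eqn-BY}.
Gronwall's lemma gives \(\int_{0}^{T}|u_{t}|^{2}\md t\leq C\int_{0}^{T}|u'_{t}|^{2}\md t\).

(iv) Work on the space of paths on \([0,t]\).
Choose finitely many continuous \(\chi_{i}\geq0\), supported in balls of radius \(\eps\) around points \(x^{i}\), with \(\sum_{i}\chi_{i}\leq1\) and \(\mu(\sum_{i}\chi_{i})\geq1-\eps\).
Then \(\sum_{i}\chi_{i}(x)\Psi(x^{i},y)\) is within \(C\eps\) of \(\Psi\) in every \(L^{1}(\pi)\).
By Lusin's theorem and (ii), each \(\Psi(x^{i},\cdot)\) can be replaced by a continuous function.

(v) The argument is in the spirit of \citet{beiglbock}.
Let \(R>0\).
By approximation in \(L^{2}\), we may assume that the cost is strictly below \(R\) and that \(u=\sum_{k=1}^{n}u^{k}\ind_{(t_{k},t_{k+1}]}\), with \(t_{1}>0\) and \(u^{k}\) bounded and \(\cG_{t_{k}}\)-measurable.
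The conditional law of \(u^{k}\) given \((B,u^{1},\dots,u^{k-1})\) depends on \(B\) only up to time \(t_{k}\).
So the law of \((B,u)\) can be realized with \(u^{k}=\phi_{k}(B_{\cdot\wedge t_{k}},\vartheta)\), where \(\vartheta\) is an independent standard normal variable.
A further \(L^{2}\) approximation makes \(\phi_{k}\) bounded and continuous.

Now replace \(\vartheta\) by \(B^{1}_{h}/\sqrt h\), where \(B^{1}\) is the first coordinate and \(h<t_{1}\).
As \(h\to0\), the pair \((B,B^{1}_{h}/\sqrt h)\) converges in law to \((B,\vartheta)\), so the couplings and their costs converge.
They are revealing: \(X=Y\) on \([0,t_{1}]\), and \(X_{\cdot\wedge t_{k}}\) determines \(u^{k}\), hence \(Y-X\) up to time \(t_{k+1}\).
\end{proof}

For a bounded Borel function \(F\) on \(\cX\) and \(\lambda,\delta>0\), Lemma~\ref{lem-basic} gives
\begin{align}
U_{\lambda}(F):=\sup_{\nu}\{\nu(F)-\lambda\Tbc(\mu,\nu)\}&=\max_{\pi\in\cC}E_{\pi}[F(Y)-\lambda c],\label{eqn-pen}\\
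\sup_{\nu\in\cB_{\delta}}\nu(F)&=\max_{\pi\in\cC_{\delta}}\nu_{\pi}(F)=\inf_{\lambda>0}\{\lambda\delta+U_{\lambda}(F)\}.\label{eqn-ball}
\end{align}
The last equality is the duality of \citet[Proposition 3.1]{jiang}.
It expresses that the middle term is bounded, non-decreasing and concave in \(\delta\).

We also need a conditional version of \eqref{eqn-pen}.
Let \(\cC(t,x,y)\) be the set of laws under which \((X,Y)=(x,y)\) on \([0,t]\), and \(\sB(X)-\sB(X)_{t}\) is a Brownian motion on \([t,T]\) in the joint filtration.
For a bounded upper semi-analytic \(\Psi\) put
\[
\cE_{t}[\Psi](x,y)=\sup_{\pi\in\cC(t,x,y)}E_{\pi}[\Psi(X,Y)-\lambda c_{t,T}(X,Y)].
\]
A function \(F\) on \(\cX\) is always read as a function of \(y\), so that \(\cE_{0}[F]=U_{\lambda}(F)\).
Note that \(\cE_{t}[\Psi]=\Psi\) if \(\Psi\) depends only on the paths up to \(t\).

\begin{lem}\label{lem-tower}
The function \(\cE_{t}[\Psi]\) is upper semi-analytic, \(\cE_{s}[\cE_{t}[\Psi]]=\cE_{s}[\Psi]\) for \(s\leq t\), and
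\begin{equation}\label{eqn-tower}
E_{\pi}[\Psi-\lambda c]\leq E_{\pi}[\cE_{t}[\Psi]-\lambda c_{0,t}]\leq\cE_{0}[\Psi],\qquad\pi\in\cC.
\end{equation}
If \(F:\cX\to[0,M]\) is Borel, then \(\cE_{t}[F]\) takes values in \([0,M]\) and is regular at time \(t\), with a Lipschitz constant that does not depend on \(F\).
\end{lem}

\begin{proof}
The sets \(\cC(t,x,y)\) have a closed graph in \((x,y,\pi)\), and are stable under conditioning and concatenation at deterministic times.
By \citet[Propositions 7.47, 7.48 and 7.50]{bertsekas}, the supremum \(\cE_{t}[\Psi]\) is upper semi-analytic and admits universally measurable \(\eps\)-maximizers.
Conditioning at time \(t\) gives \(\cE_{s}[\Psi]\leq\cE_{s}[\cE_{t}[\Psi]]\) and the first inequality in \eqref{eqn-tower}.
Concatenating with the \(\eps\)-maximizers gives the reverse inequality and the second one in \eqref{eqn-tower}.
This is the standard argument of \citet{nutz}.

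In \(\cE_{t}[F](x,y)\) only laws with \(E[c_{t,T}]\leq M/\lambda\) matter.
Given such a law, let \(X'\) continue \(x'\) with the same Brownian motion, and keep \(Y\).
The new control is \(u+b(\cdot,X)-b(\cdot,X')\), and \(\|X-X'\|_{T}\leq e^{K}\|x-x'\|_{t}\).
The cost therefore changes by at most \(C(\|x-x'\|_{t}+\|x-x'\|_{t}^{2})\).
Since \(\cE_{t}[F]\) is bounded, it is Lipschitz in \(x\).
\end{proof}

\section{Removing hidden information}\label{sec-hidden}
In this section we compare the two transport costs.
Although \(\Tc\) can be strictly smaller than \(\Tbc\), the following result shows that their largest minorants which are \(\kappa\)-Lipschitz in total variation coincide.

\begin{thm}\label{thm-envelope}
For every \(\nu\in\scrP(\cX)\) there is \(\nu'\in\scrP(\cX)\) such that
\[
\Tbc(\mu,\nu')+\kappa\|\nu-\nu'\|_{\TV}\leq\Tc(\mu,\nu).
\]
\end{thm}

\begin{rmk}
It follows that \(\sup_{\nu}\{\Phi(\nu)-\lambda\Tc(\mu,\nu)\}=\sup_{\nu}\{\Phi(\nu)-\lambda\Tbc(\mu,\nu)\}\) for every functional \(\Phi\), concave or not, which is \(\kappa\lambda\)-Lipschitz in total variation.
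For large \(\lambda\) this includes the expected shortfall and the optimal stopping value of any bounded payoff.
\end{rmk}

Brownian scaling preserves \(K\) and \(c\), so we take \(T=1\) in the rest of this section.
Fix a perturbation.
Let \(\beta_{t}=b(t,X)+u_{t}\), and let a hat denote the conditional expectation given \(\cF^{Y}_{t}\), as in Theorem~\ref{thm-fkk}.
The hidden part of the control and its energy are
\[
w=u-\hat u,\qquad Q_{t}=\int_{0}^{t}|w_{s}|^{2}\md s,\qquad G=E[Q_{1}].
\]
We call the perturbation \emph{moderate} if \(u\) is \(\kappa\)-BMO in \(\bG\).
The following is the main estimate of the paper.

\begin{prop}\label{prop-key}
For every moderate perturbation there is a revealing coupling \(\tilde\pi\in\cC\) with the same law of \(Y\) and
\[
E_{\tilde\pi}[c]\leq E\int_{0}^{1}|u_{t}|^{2}\md t-\frac{G}{2}.
\]
\end{prop}

To prove it we introduce an \(\bF^{Y}\)-adapted proxy of \(X\) and the resulting bias in the drift,
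\[
\bar X=Y-\int_{0}^{\cdot}\hat u_{t}\md t=X+\int_{0}^{\cdot}w_{t}\md t,\qquad
\rho_{t}=E[b(t,X)|\cF^{Y}_{t}]-b(t,\bar X).
\]
We measure the informational advantage of \(\bG\) over \(\bF^{Y}\) by
\[
I=\int_{0}^{1}|\beta_{t}-\hat\beta_{t}|^{2}\md t,\qquad
H_{s}=\frac12E\Bigl[\int_{s}^{1}|\beta_{t}-\hat\beta_{t}|^{2}\md t\,\Big|\,\cG_{s}\Bigr]\leq\frac12E[I|\cG_{s}].
\]
Put \(\Lambda=1+2K\) and \(\Theta=1+Ke^{K}\); both are at most \(e^{2K}\).
We have \(\|X-\bar X\|_{t}^{2}\leq Q_{t}\) and \(\beta_{t}-\hat\beta_{t}=w_{t}+b(t,X)-b(t,\bar X)-\rho_{t}\).
By the inequalities of Jensen and Minkowski,
\begin{equation}\label{eqn-crude}
|\rho_{t}|\leq KE[\sqrt{Q_{1}}\,|\cF^{Y}_{t}],\qquad\|I\|_{L^{p}}\leq\Lambda^{2}\|Q_{1}\|_{L^{p}}\quad(p=1,2).
\end{equation}
The first bound is linear in \(w\).
Part (iii) of the next lemma improves it to a quadratic one.
The lemma holds for all perturbations, and its proof is given at the end of the section.

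\begin{lem}\label{lem-bias}
Let \(g\geq0\) be \(m\)-BMO in \(\bF^{Y}\), and let \(s\in[0,1]\).
\begin{enumerate}[label=(\roman*)]
\item If \(\varphi\) is \(\cF_{1}^{Y}\)-measurable and \(\varphi,e^{\varphi}\) are integrable, then \(E[\varphi|\cG_{s}]\leq\log E[e^{\varphi}|\cF^{Y}_{s}]+H_{s}\).
\item We have \(E[\int_{s}^{1}g_{t}^{2}\md t|\cG_{s}]\leq2m(1+H_{s})\), also when \(s\) is a \(\bG\)-stopping time.
\item We have \(E\int_{0}^{1}g_{t}|\rho_{t}|\md t\leq9K\Lambda^{2}\sqrt m\,G\).
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
\emph{Step 1.}
Let \(\tilde X=\sB^{-1}(\tilde B)\), where \(\tilde B\) is the innovation.
Then
\[
Y=\tilde X+\int_{0}^{\cdot}(\hat u_{t}+r_{t})\md t,\qquad r_{t}=\rho_{t}+b(t,\bar X)-b(t,\tilde X).
\]
This is a revealing perturbation in the filtration \(\bF^{Y}\).
Its law \(\tilde\pi\) satisfies
\begin{equation}\label{eqn-expand}
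E_{\tilde\pi}[c]=E\int_{0}^{1}|u_{t}|^{2}\md t-G+2E\int_{0}^{1}\hat u_{t}\cdot r_{t}\md t+E\int_{0}^{1}|r_{t}|^{2}\md t.
\end{equation}
Since \(\bar X-\tilde X=\int_{0}^{\cdot}r_{t}\md t\), Gronwall's lemma gives
\begin{equation}\label{eqn-gronwall}
|r_{t}|\leq|\rho_{t}|+Ke^{K}\int_{0}^{t}|\rho_{s}|\md s.
\end{equation}
We show that each of the last two terms in \eqref{eqn-expand} is at most \(G/4\).

\emph{Step 2.}
By Jensen's inequality, \(\hat u\) is \(\kappa\)-BMO in \(\bF^{Y}\).
In particular \(E[\int_{s}^{1}|\hat u_{t}|\md t|\cF^{Y}_{s}]\leq\sqrt\kappa\).
We use \eqref{eqn-gronwall}, and then Lemma~\ref{lem-bias}(iii) with \(g=|\hat u|\) and with \(g=1\):
\[
2E\int_{0}^{1}|\hat u_{t}||r_{t}|\md t\leq2E\int_{0}^{1}|\rho_{s}|\bigl(|\hat u_{s}|+Ke^{K}\sqrt\kappa\bigr)\md s\leq18K\Lambda^{2}\Theta\sqrt\kappa\,G\leq\frac G4.
\]

\emph{Step 3.}
By \eqref{eqn-gronwall} and \eqref{eqn-crude},
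\[
E\int_{0}^{1}|r_{t}|^{2}\md t\leq\Theta^{2}E\int_{0}^{1}|\rho_{t}|^{2}\md t\leq\Theta^{2}K^{2}G.
\]
This is at most \(G/4\) if \(K\leq1/4\).
Suppose that \(K>1/4\), so that \(12\kappa\Lambda^{2}\leq1\).
Since \(|w|^{2}\leq2|u|^{2}+2|\hat u|^{2}\), the moment \(E[Q_{1}^{2}]\) is finite by \eqref{eqn-energy}, and Lemma~\ref{lem-bias}(ii) gives \(E[Q_{1}-Q_{s}|\cG_{s}]\leq6\kappa(1+H_{s})\).
With \eqref{eqn-crude} we obtain
\[
E[Q_{1}^{2}]=2E\int_{0}^{1}(Q_{1}-Q_{s})\md Q_{s}\leq12\kappa\Bigl(G+\frac12E[Q_{1}I]\Bigr)\leq12\kappa G+6\kappa\Lambda^{2}E[Q_{1}^{2}].
\]
Hence \(E[Q_{1}^{2}]\leq24\kappa G\), and \(E\int_{0}^{1}|\rho_{t}|^{4}\md t\leq24K^{4}\kappa G\).
H\"older's inequality and Lemma~\ref{lem-bias}(iii) with \(g=1\) now yield
\begin{align*}
\Bigl(E\int_{0}^{1}|r_{t}|^{2}\md t\Bigr)^{3}
&\leq\Theta^{6}\Bigl(E\int_{0}^{1}|\rho_{t}|\md t\Bigr)^{2}E\int_{0}^{1}|\rho_{t}|^{4}\md t\\
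&\leq1944\,K^{6}\Lambda^{4}\Theta^{6}\kappa\,G^{3}\leq\frac15K^{4}e^{-4K}G^{3}\leq\Bigl(\frac G4\Bigr)^{3}.\qedhere
\end{align*}
\end{proof}

We next show that optimal perturbations are automatically moderate.

\begin{prop}\label{prop-max}
Let \(\Phi:\scrP(\cX)\to\bbR\) be \(M\)-Lipschitz in total variation, and let \(\lambda\geq M/\kappa\).
Suppose that \(\pi^{*}\) maximizes \(J(\pi)=\Phi(\nu_{\pi})-\lambda E_{\pi}[c]\) over \(\cC\).
\begin{enumerate}[label=(\roman*)]
\item Every perturbation with law \(\pi^{*}\) is moderate and revealing. In particular, \(X=\xi(Y)\) holds \(\pi^{*}\)-a.s.\ for a Borel map \(\xi\).
\item If \(\Phi\) is concave and \(\pi\) is the law of a moderate perturbation, then
\[
\|\nu_{\pi}-\nu_{\pi^{*}}\|_{\TV}+E_{\pi}\bigl[\|X-\xi(Y)\|_{T}\wedge1\bigr]\leq C\sqrt{(J(\pi^{*})-J(\pi))/\lambda},
\]
where \(C\) depends only on \(K\) and \(T\).
\end{enumerate}
\end{prop}

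\begin{proof}
(i) Let \(D\in\cG_{t}\), and set \(u\) to zero on \((t,1]\times D\).
The law of \(Y\) moves by at most \(P(D)\) in total variation.
By optimality, \(\lambda E[\ind_{D}\int_{t}^{1}|u_{s}|^{2}\md s]\leq MP(D)\), so the perturbation is moderate.
Proposition~\ref{prop-key} and optimality then force \(G=0\).
Thus \(X=\bar X\), which is \(\bF^{Y}\)-adapted.

(ii) Toss a fair coin, included in \(\cG_{0}\), and follow one of the two perturbations accordingly.
The result is moderate, and by concavity its value of \(J\) is at least \(\frac12(J(\pi)+J(\pi^{*}))\).
By Proposition~\ref{prop-key} and optimality, its hidden energy satisfies \(\lambda G\leq J(\pi^{*})-J(\pi)\).

Let \(\bar\nu=\frac12(\nu_{\pi}+\nu_{\pi^{*}})\).
Integrate Lemma~\ref{lem-bias}(i), with \(s=0\), over the event on which \(\pi\) is chosen.
This gives \(\nu_{\pi}(\varphi)\leq\log\bar\nu(e^{\varphi})+2E[H_{0}]\) for all bounded \(\varphi\).
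Hence \(\Ent(\nu_{\pi}|\bar\nu)\leq\Lambda^{2}G\), and Pinsker's inequality gives \(\|\nu_{\pi}-\nu_{\pi^{*}}\|_{\TV}\leq\Lambda\sqrt{2G}\).

Finally, write \(\bar X=\bar\xi(Y)\) for the proxy of the mixture. Then
\[
E_{\pi}\|X-\bar\xi(Y)\|_{1}^{2}+\nu_{\pi^{*}}(\|\xi-\bar\xi\|_{1}^{2})\leq2G.
\]
The triangle inequality gives \(E_{\pi}[\|X-\xi(Y)\|_{1}\wedge1]\leq2\sqrt{2G}+\|\nu_{\pi}-\nu_{\pi^{*}}\|_{\TV}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-envelope}]
We may assume \(\Tc(\mu,\nu)<\infty\).
Take \(\lambda=1\) and \(\Phi=-\kappa\|\cdot-\nu\|_{\TV}\), which is weakly upper semi-continuous.
Then \(J\) has a maximizer \(\pi^{*}\), which lies in the compact set \(\cC_{\kappa}\), and \(J(\pi^{*})\geq-\Tc(\mu,\nu)\).
By Proposition~\ref{prop-max}, \(\pi^{*}\) is bi-causal.
Take \(\nu'=\nu_{\pi^{*}}\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-bias}]
(i) By truncation we may assume that \(\varphi\) is bounded.
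Apply Theorem~\ref{thm-fkk} to the martingale \(E[e^{\varphi}|\cF_{t}^{Y}]\), and It\^o's formula to its logarithm.
We find a square-integrable process \(\chi\) with
\[
\varphi=\log E[e^{\varphi}|\cF^{Y}_{s}]+\int_{s}^{1}\chi_{t}\cdot\mathrm{d}\tilde B_{t}-\frac12\int_{s}^{1}|\chi_{t}|^{2}\md t.
\]
Substitute \(\mathrm{d}\tilde B=\mathrm{d}B+(\beta-\hat\beta)\md t\), condition on \(\cG_{s}\), and use \(\chi\cdot z-\frac12|\chi|^{2}\leq\frac12|z|^{2}\).

(ii) Take \(\varphi=\frac1{2m}\int_{s}^{1}g_{t}^{2}\md t\) in (i).
By \eqref{eqn-energy} we have \(E[e^{\varphi}|\cF_{s}^{Y}]\leq2\).
Both sides of the resulting inequality have right-continuous versions, so it extends to stopping times.

(iii) Assumption~\ref{asmp-b} implies \(|Db(t,x)z|\leq K\|z\|_{t}\) and
\[
b(t,X)=b(t,\bar X)-Db(t,\bar X)\int_{0}^{\cdot}w_{s}\md s+e_{t},\qquad|e_{t}|\leq\min\{KQ_{t},\,2K\sqrt{Q_{t}}\}.
\]
The linear map \(Db(t,\bar X)\) is determined by \(\cF^{Y}_{t}\).
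With a jointly measurable version of \(N^{s}_{t}=E[w_{s}|\cF^{Y}_{t}]\), we therefore have
\begin{equation}\label{eqn-split}
E\int_{0}^{1}g_{t}|\rho_{t}|\md t\leq K\int_{0}^{1}E\Bigl[\int_{s}^{1}g_{t}|N^{s}_{t}|\md t\Bigr]\md s+E\int_{0}^{1}g_{t}|e_{t}|\md t.
\end{equation}

\emph{Step 1: the linear term.}
Fix \(s\) with \(E|w_{s}|^{2}<\infty\).
Let \(\Xi=\int_{s}^{1}g_{t}N_{t}^{s}/|N_{t}^{s}|\md t\), where \(0/0=0\).
Since \(w_{s}\) is \(\cG_{s}\)-measurable and \(E[w_{s}|\cF_{s}^{Y}]=0\),
\[
E\int_{s}^{1}g_{t}|N_{t}^{s}|\md t=E[w_{s}\cdot\Xi]=E[w_{s}\cdot Z],\qquad Z=E[\Xi|\cG_{s}]-E[\Xi|\cF_{s}^{Y}].
\]
We bound \(Z\) by the argument of \citet{bobkov}.
The variable \(\Xi\) is \(\cF_{1}^{Y}\)-measurable, and \(E[|\Xi|^{2k}|\cF_{s}^{Y}]\leq k!\,m^{k}\) by \eqref{eqn-energy}.
Symmetrization and the bound \((2k)!\geq2^{k}(k!)^{2}\) give, for \(z\in\bbR^{d}\),
\[
E\bigl[e^{z\cdot(\Xi-E[\Xi|\cF^{Y}_{s}])}\big|\cF_{s}^{Y}\bigr]\leq\sum_{k\geq0}\frac{(4m|z|^{2})^{k}k!}{(2k)!}\leq e^{2m|z|^{2}}.
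\]
By (i), almost surely \(z\cdot Z\leq2m|z|^{2}+H_{s}\) for all rational \(z\).
This means that \(|Z|^{2}\leq8mH_{s}\).
As \(E[H_{s}]\leq\Lambda^{2}G/2\), the Cauchy--Schwarz inequality bounds the first term on the right of \eqref{eqn-split} by \(2K\Lambda\sqrt m\,G\).

\emph{Step 2: the remainder.}
Let \(\tau=\inf\{t:Q_{t}\geq1\}\wedge1\).
Then \(Q_{\tau}\leq1\), \(P(\tau<1)\leq G\), and
\[
|e_{t}|\leq KQ_{t\wedge\tau}+2K\sqrt{Q_{1}}\,\ind_{\{t>\tau\}}.
\]
By (ii), \(E[\int_{s}^{1}g_{t}\md t|\cG_{s}]\leq\sqrt{2m}\,(1+H_{s})\). Hence
\[
E\int_{0}^{1}g_{t}Q_{t\wedge\tau}\md t=E\int_{0}^{\tau}\Bigl(\int_{s}^{1}g_{t}\md t\Bigr)\md Q_{s}\leq\sqrt{2m}\Bigl(G+\frac12E[Q_{\tau}I]\Bigr)\leq3\Lambda^{2}\sqrt m\,G.
\]
By (ii) at time \(\tau\),
\[
E\int_{\tau}^{1}g_{t}^{2}\md t\leq2m\bigl(P(\tau<1)+E[H_{\tau}]\bigr)\leq3m\Lambda^{2}G,
\]
so that \(E[\sqrt{Q_{1}}\int_{\tau}^{1}g_{t}\md t]\leq2\Lambda\sqrt m\,G\).
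In total, the right side of \eqref{eqn-split} is at most \(K(2\Lambda+3\Lambda^{2}+4\Lambda)\sqrt m\,G\), which proves (iii).
\end{proof}

\section{A minimax theorem}\label{sec-minimax}
A policy enters \eqref{eqn-main} only through its loss \(F(y)=f(y,\alpha(y))\).
We therefore describe a decision problem by the set \(\scrL\) of available losses.

\begin{asmp}\label{asmp-convex}
The set \(\scrL\) is a non-empty set of Borel functions \(\cX\to[0,M]\).
Every convex combination of two of its elements dominates one of its elements.
\end{asmp}

This holds if the policies form a convex set and \(f\) is convex in the action.
It also holds for an arbitrary bounded loss if the decision maker may randomize her policy.

\begin{thm}\label{thm-minimax}
Let Assumption~\ref{asmp-convex} hold.
\begin{enumerate}[label=(\roman*)]
\item For every \(\lambda\geq M/\kappa\),
\[
\inf_{F\in\scrL}\sup_{\nu\in\scrP(\cX)}\{\nu(F)-\lambda\Tbc(\mu,\nu)\}=\max_{\nu\in\scrP(\cX)}\Bigl\{\inf_{F\in\scrL}\nu(F)-\lambda\Tbc(\mu,\nu)\Bigr\},
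\]
and the maximizer is unique.
\item There is \(\delta_{0}>0\) such that, for all \(0<\delta\leq\delta_{0}\),
\[
\inf_{F\in\scrL}\sup_{\nu\in\cB_{\delta}}\nu(F)=\max_{\nu\in\cB_{\delta}}\inf_{F\in\scrL}\nu(F).
\]
\end{enumerate}
\end{thm}

\begin{rmk}
In particular, a robustly optimal policy is an ordinary optimal policy for a single model in the adapted Wasserstein ball.
The threshold in (i) is the same for all decision problems with losses in \([0,M]\), whereas \(\delta_{0}\) depends on \(\scrL\).
If \(b\) does not depend on \(x\), then \(K\) can be taken arbitrarily small, and (i) holds for every \(\lambda>0\).
\end{rmk}

\begin{proof}
The functional \(\Phi(\nu)=\inf_{F\in\scrL}\nu(F)\) is concave and \(M\)-Lipschitz in total variation.
In both parts the inequality ``\(\geq\)'' is immediate.

(i) Couplings of cost above \(R=M/\lambda\) are worse than the identity coupling.
By \eqref{eqn-pen}, Lemma~\ref{lem-basic} and Theorem~\ref{thm-fan} applied on \(\cC_{R}\), the left side equals \(\max_{\pi\in\cC}J(\pi)\), with \(J\) as in Proposition~\ref{prop-max}.
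By that proposition a maximizer \(\pi^{*}\) is bi-causal.
So \(J(\pi^{*})\leq\Phi(\nu_{\pi^{*}})-\lambda\Tbc(\mu,\nu_{\pi^{*}})\), which proves the identity and attainment.
If \(\nu\) is any maximizer, an optimal causal coupling of \(\mu\) and \(\nu\) maximizes \(J\).
It is therefore moderate, and Proposition~\ref{prop-max}(ii) gives \(\nu=\nu_{\pi^{*}}\).

(ii) By \eqref{eqn-ball} and Theorem~\ref{thm-fan}, the left side equals \(\phi(\delta):=\max_{\pi\in\cC_{\delta}}\Phi(\nu_{\pi})\).
The function \(\phi\) is concave and non-decreasing on \([0,\infty)\).
It is continuous at \(0\) by Lemma~\ref{lem-basic}(ii) and Pinsker's inequality.
If \(\phi\) is constant, then \(\nu=\mu\) attains the maximum.

Otherwise \(\Phi(\nu)>\Phi(\mu)\) for some \(\nu\ll\mu\), and we may assume that \(\nu\) has a bounded density.
The mixture \((1-\eps)\mu+\eps\nu\) has causal cost \(O(\eps^{2})\) by Lemma~\ref{lem-basic}(iii), and it raises \(\Phi\) by at least \(\eps(\Phi(\nu)-\Phi(\mu))\).
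Thus \(\phi'(0+)=+\infty\), and for all small \(\delta>0\) the function \(\phi\) has a supergradient \(\lambda\geq M/\kappa\) at \(\delta\).
Let \(\pi^{*}\) attain \(\phi(\delta)\).
For every \(\pi\in\cC\),
\[
J(\pi)\leq\phi(E_{\pi}[c])-\lambda E_{\pi}[c]\leq\phi(\delta)-\lambda\delta\leq J(\pi^{*}).
\]
By Proposition~\ref{prop-max}, \(\pi^{*}\) is bi-causal, and so \(\nu_{\pi^{*}}\in\cB_{\delta}\).
\end{proof}

\section{Dynamic programming}\label{sec-dpp}
We now drop convexity, and we do not allow the decision maker to randomize.
We write \(a_{j:k}=(a_{j},\dots,a_{k})\).

\begin{asmp}\label{asmp-dpp}
Actions in a countable set \(A\) are taken at dates \(0=t_{0}<\dots<t_{N}\leq T\).
A policy is a sequence of \(\cF_{t_{k}}\)-measurable maps \(\alpha_{k}:\cX\to A\).
The loss \(f:\cX\times A^{N+1}\to[0,M]\) is Borel.
\end{asmp}

Define functions of \((x,y)\) by the recursion
\begin{equation}\label{eqn-rec}
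v_{N}(\cdot\,;a_{0:N})=\cE_{t_{N}}[f(\cdot,a_{0:N})],\qquad
v_{k}(\cdot\,;a_{0:k})=\cE_{t_{k}}\Bigl[\inf_{a_{k+1}\in A}v_{k+1}(\cdot\,;a_{0:k+1})\Bigr],
\end{equation}
and put \(v(\lambda)=\inf_{a_{0}}v_{0}(0,0;a_{0})\).
The recursion is well defined because countable infima preserve upper semi-analyticity.
It describes a decision maker who sees both \(X\) and \(Y\).

\begin{thm}\label{thm-dpp}
Under Assumption~\ref{asmp-dpp}, we have \(v(\lambda)\leq U(\lambda)\) for all \(\lambda>0\).
For \(\lambda\geq M/\kappa\) equality holds, that is,
\[
U(\lambda)=\inf_{a_{0}}\cE_{t_{0}}\Bigl[\inf_{a_{1}}\cE_{t_{1}}\Bigl[\cdots\inf_{a_{N}}\cE_{t_{N}}[f(\cdot,a_{0:N})]\cdots\Bigr]\Bigr].
\]
Moreover, \(V(\delta)=\inf_{\lambda>0}\{\lambda\delta+v(\lambda)\}\) for all sufficiently small \(\delta>0\).
\end{thm}

\begin{rmk}
The threshold does not depend on the number of dates, the number of actions or the dimension.
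By \eqref{eqn-ball} we always have \(V(\delta)=\inf_{\lambda>0}\{\lambda\delta+U(\lambda)\}\).
So the formula for \(V(\delta)\) also holds whenever \(\lambda\delta+v(\lambda)\) has a minimizer \(\lambda\geq M/\kappa\), which can be checked from the recursion alone.
\end{rmk}

The main step is the following interchange of an infimum with \(\cE_{s}\).
On the right of \eqref{eqn-inter} the index is chosen knowing \((X,Y)\), and on the left knowing \(Y\) only.
We prove this lemma and the next one after the theorem.

\begin{lem}\label{lem-inter}
Let \(\lambda\geq M/\kappa\) and \(s<t\), and let \(F_{j}:\cX\to[0,M]\), \(j\in\mathbb{N}\), be Borel.
Call an \(\cF_{t}\)-measurable map \(\sigma:\cX\to\mathbb{N}\) a selector, and write \(F_{\sigma}(y)=F_{\sigma(y)}(y)\).
Then, at every \((x,y)\),
\begin{equation}\label{eqn-inter}
\inf_{\sigma}\cE_{s}[F_{\sigma}]=\cE_{s}\Bigl[\inf_{j}\cE_{t}[F_{j}]\Bigr].
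\end{equation}
\end{lem}

\begin{lem}\label{lem-radius}
Let \(U\) and \(V\) be defined by \eqref{eqn-main} for any family of Borel losses with values in \([0,M]\).
Let \(v\leq U\) be a non-increasing function on \((0,\infty)\) which equals \(U\) on some interval \([\lambda_{0},\infty)\).
Then \(V(\delta)=\inf_{\lambda>0}\{\lambda\delta+v(\lambda)\}\) for all sufficiently small \(\delta>0\).
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm-dpp}]
Let \(\scrA_{k}\) be the set of continuation policies \(\alpha=\alpha_{k+1:N}\).
We claim that
\begin{equation}\label{eqn-claim}
v_{k}(x,y;a_{0:k})\leq\inf_{\alpha\in\scrA_{k}}\cE_{t_{k}}[f(\cdot,a_{0:k},\alpha(\cdot))](x,y),
\end{equation}
with equality if \(\lambda\geq M/\kappa\).

\emph{Step 1.}
The infimum in \eqref{eqn-claim} can be restricted to a countable set \(\scrA_{k}^{0}\) which does not depend on \((x,y,a_{0:k})\).
Indeed, once the past is frozen at \(y\), we may restrict to policies that depend only on the increments after \(t_{k}\).
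These form a separable space for convergence in Wiener measure; let \(\scrA_{k}^{0}\) be a countable dense subset.
Consider the laws in \(\cC(t_{k},x,y)\) with \(E[c_{t_{k},T}]\leq M/\lambda\).
Under them the increments of \(Y\) have uniformly bounded entropy relative to the Wiener measure, by Proposition~\ref{prop-follmer}.
As in Lemma~\ref{lem-basic}(ii), the expression under the infimum is therefore continuous in \(\alpha\).

\emph{Step 2.}
The claim is trivial for \(k=N\).
Suppose that it holds for \(k+1\).
For \(\alpha\in\scrA_{k}\), the action \(\alpha_{k+1}\) is constant under \(\cC(t_{k+1},x,y)\).
Hence
\[
\cE_{t_{k+1}}[f(\cdot,a_{0:k},\alpha(\cdot))]\geq\inf_{a_{k+1}}v_{k+1}(\cdot\,;a_{0:k+1}),
\]
and Lemma~\ref{lem-tower} gives \eqref{eqn-claim}.

Now let \(\lambda\geq M/\kappa\).
Enumerate the losses \(f(\cdot,a_{0:k},a_{k+1},\alpha(\cdot))\), with \((a_{k+1},\alpha)\in A\times\scrA^{0}_{k+1}\), as \((F_{j})\).
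By the induction hypothesis, Step~1 and Lemma~\ref{lem-inter},
\[
v_{k}(\cdot\,;a_{0:k})=\cE_{t_{k}}\Bigl[\inf_{j}\cE_{t_{k+1}}[F_{j}]\Bigr]=\inf_{\sigma}\cE_{t_{k}}[F_{\sigma}].
\]
Each \(F_{\sigma}\) is the loss of a policy in \(\scrA_{k}\), so equality holds in \eqref{eqn-claim}.
The case \(k=0\) gives the statements on \(U\), and Lemma~\ref{lem-radius} gives the one on \(V\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-inter}]
Freezing the paths up to time \(s\) leaves a problem of the same form on \([s,T]\), and Assumption~\ref{asmp-b} holds there with the same \(K\).
So we may take \(s=0\).
Dividing the losses by \(2\lambda\), we may also take \(\lambda=1/2\).

Put \(W_{j}=\cE_{t}[F_{j}]\), \(W=\inf_{j}W_{j}\), and
\[
W_{\sigma}(x,y)=W_{\sigma(y)}(x,y)=\cE_{t}[F_{\sigma}](x,y).
\]
By Lemma~\ref{lem-tower}, these functions take values in \([0,M]\) and are regular at time \(t\) with a common Lipschitz constant.
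Let \(\bar U=\inf_{\sigma}\cE_{0}[F_{\sigma}]\).
Since \(W_{\sigma}\geq W\), we have \(\bar U\geq\cE_{0}[W]\).
To prove the converse, fix \(\eps\in(0,1)\).
We write \(o_{\eps}(1)\) for quantities that vanish as \(\eps\to0\), uniformly in all other choices.

\emph{Step 1: a best reply.}
Choose \(\sigma\) with \(\cE_{0}[F_{\sigma}]\leq\bar U+\eps^{2}\), and let \(\pi^{*}\) attain \(\cE_{0}[F_{\sigma}]\).
By Proposition~\ref{prop-max}, \(X=\xi(Y)\) under \(\pi^{*}\), and we can choose \(\xi\) so that \(\xi(y)_{\cdot\wedge t}\) is \(\cF_{t}\)-measurable.
Let \(\sigma'(y)\) be the first \(j\) with \(W_{j}(\xi(y),y)\leq W(\xi(y),y)+\eps\).
After a change on a \(\mu\)-null set, \(\sigma'\) is a selector.
Set
\[
p=W_{\sigma'}-W,\qquad q=W_{\sigma}-W,\qquad\Delta=p-q.
\]
Then \(0\leq p,q\leq M\), and under every coupling in \(\cC\) we have almost surely
\begin{equation}\label{eqn-p}
p(X,Y)\leq\eps+C\bigl(\|X-\xi(Y)\|_{T}\wedge1\bigr).
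\end{equation}

\emph{Step 2: switching on a rare event.}
Let \(z_{\eps}\) be the upper \(\eps\)-quantile of the standard normal law.
For \(0<h<t\) let
\[
D_{h}=\{y:\sB(y)^{1}_{t}-\sB(y)^{1}_{t-h}>z_{\eps}\sqrt h\},
\]
so that \(D_{h}\in\cF_{t}\) and \(\mu(D_{h})=\eps\).
Let \(\sigma_{h}\) equal \(\sigma'\) on \(D_{h}\) and \(\sigma\) elsewhere, and let \(\pi_{h}\) attain \(\cE_{0}[F_{\sigma_{h}}]\).
By Proposition~\ref{prop-max}(i), \(\pi_{h}\) is moderate, and in particular \(\pi_{h}\in\cC_{\kappa}\).
By Lemma~\ref{lem-basic}(ii),
\[
E_{\pi_{h}}[F_{\sigma}-\tfrac12c]\geq\bar U-M\nu_{\pi_{h}}(D_{h})\geq\cE_{0}[F_{\sigma}]-o_{\eps}(1).
\]
So \(\pi_{h}\) is nearly optimal against \(\sigma\).
Proposition~\ref{prop-max}(ii) and \eqref{eqn-p} give \(E_{\pi_{h}}[p]=o_{\eps}(1)\).
Let \(h\to0\) along a sequence such that \(\pi_{h}\to\pi\in\cC_{\kappa}\).
By Lemma~\ref{lem-basic}(iv),
\begin{equation}\label{eqn-psmall}
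E_{\pi}[p]=o_{\eps}(1).
\end{equation}

\emph{Step 3: the effect of the switch.}
Nature can change the probability of \(D_{h}\), and we must account for this.
By \eqref{eqn-tower},
\begin{equation}\label{eqn-two}
\bar U\leq E_{\pi_{h}}[W_{\sigma}-\tfrac12c_{0,t-h}]+E_{\pi_{h}}[\ind_{D_{h}}(Y)\Delta-\tfrac12c_{t-h,t}].
\end{equation}
By Lemma~\ref{lem-basic}(iv), lower semi-continuity and monotone convergence, the upper limit of the first term is at most \(E_{\pi}[W_{\sigma}-\frac12c_{0,t}]\).

For the second term, approximate \(\Delta\) by continuous functions as in Lemma~\ref{lem-basic}(iv), and evaluate these at the paths stopped at \(t-h\).
Since \(\cC_{\kappa}\) is tight, a diagonal choice gives Borel functions \(\Delta_{h}\) of the paths up to \(t-h\) with \(|\Delta_{h}|\leq M\) and \(E_{\pi_{h}}|\Delta_{h}-\Delta|\to0\).
The control \(u'\) in \eqref{eqn-BY} satisfies \(E_{\pi_{h}}\int_{t-h}^{t}|u'_{r}-u_{r}|^{2}\md r\leq Ch\), so that
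\[
E_{\pi_{h}}\int_{t-h}^{t}|u'_{r}|^{2}\md r=E_{\pi_{h}}[c_{t-h,t}]+O(\sqrt h).
\]
Now condition on the paths up to \(t-h\).
Proposition~\ref{prop-follmer}, applied to \(\sB(Y)\) on \([t-h,t]\), and the variational formula for entropy give
\[
E_{\pi_{h}}\Bigl[\ind_{D_{h}}(Y)\Delta_{h}-\frac12\int_{t-h}^{t}|u'_{r}|^{2}\md r\Bigr]\leq E_{\pi_{h}}\bigl[\log\bigl(1+\eps(e^{\Delta_{h}}-1)\bigr)\bigr]\leq\eps E_{\pi_{h}}[e^{\Delta_{h}}-1].
\]
The function \(e^{\Delta}\) is regular, so letting \(h\to0\) in \eqref{eqn-two} yields
\begin{equation}\label{eqn-limit}
\bar U\leq E_{\pi}[W_{\sigma}-\tfrac12c_{0,t}]+\eps E_{\pi}[e^{\Delta}-1].
\end{equation}

\emph{Step 4: conclusion.}
By \eqref{eqn-tower}, the first term on the right of \eqref{eqn-limit} is at most \(\bar U+\eps^{2}\).
Hence \(E_{\pi}[e^{\Delta}-1]\geq-\eps\).
Since \(0\leq p,q\leq M\),
\[
e^{p-q}-1\leq(e^{p}-1)-(1-e^{-q})\leq e^{M}p-e^{-M}q.
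\]
Together with \eqref{eqn-psmall}, this gives \(E_{\pi}[q]=o_{\eps}(1)\).
Inserting \(W_{\sigma}=W+q\) into \eqref{eqn-limit}, we obtain
\[
\bar U\leq E_{\pi}[W-\tfrac12c_{0,t}]+o_{\eps}(1)\leq\cE_{0}[W]+o_{\eps}(1).
\]
Let \(\eps\to0\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-radius}]
By \eqref{eqn-ball}, \(V(\delta)=\inf_{\lambda>0}\{\lambda\delta+U(\lambda)\}\).
For \(\lambda\leq\lambda_{0}\) we have \(v(\lambda)\geq U(\lambda_{0})\).
So it suffices to show that \(V(\delta)\leq U(\lambda_{0})\) for small \(\delta\).
By Lemma~\ref{lem-basic}(ii) and Pinsker's inequality, \(V(\delta)\to V(0)\) as \(\delta\to0\).
This settles the case \(U(\lambda_{0})>V(0)\).

Otherwise there are losses \(F_{n}\) with \(V(0)\leq\mu(F_{n})\leq U_{\lambda_{0}}(F_{n})\to V(0)\).
Apply Lemma~\ref{lem-basic}(iii) to the density \(1+\eps(F_{n}-\mu(F_{n}))\), with \(\eps\) small and fixed.
We get
\[
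U_{\lambda_{0}}(F_{n})\geq\mu(F_{n})+(\eps-C\lambda_{0}\eps^{2})\Var_{\mu}(F_{n}).
\]
Thus \(F_{n}\to V(0)\) in \(\mu\)-probability.
By Lemma~\ref{lem-basic}(ii), \(V(\delta)=V(0)=U(\lambda_{0})\) for every \(\delta\).
\end{proof}

\section{Robust control and optimal stopping}\label{sec-isaacs}
In this section the decision maker acts continuously and may also stop.

\begin{asmp}\label{asmp-markov}
We impose the following conditions.
\begin{enumerate}[label=(\roman*)]
\item The drift is Markovian, \(b(t,x)=b(x_{t})\), and \(A\) is a compact metric space.
\item The function \(g:\bbR^{d}\times\bbR^{n}\times A\to\bbR^{n}\) is bounded, continuous, and Lipschitz in its first two arguments uniformly in the third. The function \(\gamma:A\to\bbR^{n\times d}\) is continuous.
\item The losses \(\psi:[0,T]\times\bbR^{d+n}\to[0,M]\) and \(f:\bbR^{d+n}\to[0,M]\) are Lipschitz, and \(f\leq\psi(T,\cdot)\).
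\end{enumerate}
\end{asmp}

A policy consists of an \(A\)-valued progressive process \(\alpha\) and a stopping time \(\tau\leq T\), both for the canonical filtration of \(Y\).
Its state and its loss are
\[
S_{t}=\int_{0}^{t}g(Y_{r},S_{r},\alpha_{r})\md r+\int_{0}^{t}\gamma(\alpha_{r})\md Y_{r},\qquad
F=\psi(\tau,Y_{\tau},S_{\tau})\ind_{\{\tau<T\}}+f(Y_{T},S_{T})\ind_{\{\tau=T\}}.
\]
They are defined \(\mu\)-a.s., hence under every model of finite cost.
Let \(U\) and \(V\) be the corresponding values \eqref{eqn-main}.
The choice \(\psi=M\) gives a pure control problem, such as hedging with bounded positions.
A one-point set \(A\) gives a pure stopping problem.

For \(\zeta=(x,y,s)\in\bbR^{2d+n}\), with \(I_{d}\) the identity matrix, put
\[
\mathfrak{b}(\zeta,a)=\begin{pmatrix}b(x)\\b(x)\\g(y,s,a)+\gamma(a)b(x)\end{pmatrix},\qquad
\Sigma(a)=\begin{pmatrix}I_{d}\\I_{d}\\\gamma(a)\end{pmatrix},\qquad
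\Gamma(a)=\begin{pmatrix}0\\I_{d}\\\gamma(a)\end{pmatrix},
\]
and
\[
\cH(\zeta,p,P)=\min_{a\in A}\Bigl\{\mathfrak{b}(\zeta,a)\cdot p+\frac12\tr\bigl(\Sigma(a)^{\intercal}P\,\Sigma(a)\bigr)+\frac1{4\lambda}|\Gamma(a)^{\intercal}p|^{2}\Bigr\}.
\]

\begin{thm}\label{thm-isaacs}
Let Assumption~\ref{asmp-markov} hold.
For every \(\lambda>0\), the equation
\begin{equation}\label{eqn-isaacs}
\min\bigl\{\partial_{t}v+\cH(\zeta,\nabla v,\nabla^{2}v),\ \psi-v\bigr\}=0,\qquad v(T,\cdot)=f,
\end{equation}
has a unique bounded continuous viscosity solution \(v^{\lambda}\) that is Lipschitz in \(\zeta\) uniformly in \(t\).
We have
\[
U(\lambda)=v^{\lambda}(0,0)\quad\text{for all }\lambda\geq M/\kappa,
\]
and \(V(\delta)=\inf_{\lambda>0}\{\lambda\delta+v^{\lambda}(0,0)\}\) for all sufficiently small \(\delta>0\).
\end{thm}

\begin{proof}
\emph{Step 1: grid policies.}
Let \(A_{0}\subseteq A\) be countable and dense, let \(h\) run through the steps \(2^{-m}T\), and put \(t_{k}=kh\).
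Let \(U_{h}\geq U\) be the value over policies which stop on the grid and hold an action in \(A_{0}\) between grid points.
Any control is a limit of such controls in \(\mathrm{d}t\otimes\mu\)-measure \citep[Lemma 3.2.6]{krylov}, and any stopping time can be rounded up to the grid.
By stability of Lipschitz SDEs, the losses converge in \(\mu\)-probability.
By \eqref{eqn-pen} and Lemma~\ref{lem-basic}(ii), their worst-case values converge too.
Hence \(U_{h}(\lambda)\to U(\lambda)\).

\emph{Step 2: the recursion.}
Under a constant action \(a\), the process \(Z=(X,Y,S)\) satisfies
\[
\mathrm{d}Z_{t}=(\mathfrak{b}(Z_{t},a)+\Gamma(a)u_{t})\md t+\Sigma(a)\md B_{t}.
\]
For the grid problem, the recursion \eqref{eqn-rec} therefore becomes \(v_{h}(T,\cdot)=f\) and
\[
v_{h}(t_{k},\cdot)=\min\{\psi(t_{k},\cdot),\,\cS_{h}v_{h}(t_{k+1},\cdot)\},
\]
where
\[
\cS_{h}\phi(\zeta)=\inf_{a\in A_{0}}\sup_{u}E\Bigl[\phi(Z_{h})-\lambda\int_{0}^{h}|u_{t}|^{2}\md t\,\Big|\,Z_{0}=\zeta\Bigr].
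\]
By Theorem~\ref{thm-dpp}, \(v_{h}(0,0)\leq U_{h}(\lambda)\), with equality if \(\lambda\geq M/\kappa\).

\emph{Step 3: compactness.}
The drift \(\mathfrak{b}\) is Lipschitz in \(\zeta\), and \(\Sigma,\Gamma\) do not depend on \(\zeta\).
So \(\cS_{h}\) multiplies Lipschitz constants by at most \(e^{Ch}\), and the functions \(v_{h}\) are Lipschitz in \(\zeta\) uniformly in \(h\).
Moreover, for \(k<l\),
\[
|v_{h}(t_{k},\zeta)-v_{h}(t_{l},\zeta)|\leq C(1+|\zeta|)\sqrt{t_{l}-t_{k}}.
\]
For the upper bound on \(v_{h}(t_{k},\zeta)\), hold one action without stopping on \([t_{k},t_{l})\), and use \(C|u|-\lambda|u|^{2}\leq C^{2}/(4\lambda)\).
For the lower bound, take \(u=0\), and use \(\psi(t,\cdot)\geq v_{h}(t_{l},\cdot)-C(t_{l}-t_{k})\) for \(t\in[t_{k},t_{l}]\).
In both cases the claim follows from the Lipschitz bound and the usual moment estimate for \(Z\).
Interpolating linearly in time, we conclude that \((v_{h})\) is precompact for locally uniform convergence.

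\emph{Step 4: the equation.}
Let \(\phi\) be smooth and bounded, with bounded derivatives. Then
\[
\frac{\cS_{h}\phi(t+h,\cdot)(\zeta)-\phi(t,\zeta)}{h}\longrightarrow\partial_{t}\phi+\cH(\zeta,\nabla\phi,\nabla^{2}\phi)
\]
locally uniformly.
Indeed, apply It\^o's formula.
The lower bound follows from the constant control \(u=\Gamma(a)^{\intercal}\nabla\phi(t,\zeta)/(2\lambda)\).
For the upper bound, use \(u\cdot\Gamma^{\intercal}p-\lambda|u|^{2}\leq|\Gamma^{\intercal}p|^{2}/(4\lambda)\).
Only controls with \(E\int_{0}^{h}|u_{t}|^{2}\md t\leq C\) matter, and for these \(E\sup_{t\leq h}|Z_{t}-\zeta|^{2}=O(h)\).

The scheme is thus consistent.
The operator \(\cS_{h}\) is monotone and commutes with the addition of constants.
By the argument of \citet{barles}, every limit point of \((v_{h})\) is a viscosity solution of \eqref{eqn-isaacs} in the stated class.

\emph{Step 5: uniqueness.}
Let \(v,v'\) be two solutions in this class with \(\sup(v-v')>0\).
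Fix a small \(\iota>0\), and maximize
\[
v(t,\zeta)-v'(t,\zeta')-\frac{|\zeta-\zeta'|^{2}}{2\eps}-\eps\log(1+|\zeta|^{2})-\frac{\iota}{t}.
\]
As \(\eps\to0\), the maximum stays above a positive constant, and the Lipschitz property gives \(|\zeta-\zeta'|\leq C\eps\) at a maximizer.
For small \(\eps\) we therefore have \(t<T\) and \(v'(t,\zeta')<\psi(t,\zeta')\) there.
The gradients of the penalty terms stay bounded, and \(\Sigma,\Gamma\) do not depend on \(\zeta\).
So the parabolic theorem of sums \citep[Theorem 8.3]{cil} gives \(\iota/T^{2}\leq C\eps\), a contradiction.

Hence \(v_{h}\to v^{\lambda}\).
By Steps~1 and~2, \(v^{\lambda}(0,0)\) is non-increasing in \(\lambda\) and at most \(U(\lambda)\), with equality for \(\lambda\geq M/\kappa\).
Lemma~\ref{lem-radius} completes the proof.
\end{proof}

\section{Necessity of the threshold}\label{sec-sharp}
We finally show that hiding does pay when the penalty is weak.
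Let \(d=1\), \(T=2\) and \(b(t,x)=-\theta x_{t}\) with \(0<\theta\leq1\), so that \(K=2\theta\).
Put \(R=15/\theta\), and let \([\,\cdot\,]_{R}\) be the projection onto \([-2R,2R]\).
At time \(1\) the decision maker announces a forecast \(a\in[-2R,2R]\), and her loss is
\[
f(y,a)=R\,\bigl|[y_{2}]_{R}-a\bigr|.
\]
This problem satisfies Assumption~\ref{asmp-convex} with \(M=4R^{2}\).
Restricting to rational forecasts changes none of the values below, and puts it under Assumption~\ref{asmp-dpp}.

\begin{thm}\label{thm-sharp}
In this problem, with \(\lambda=1/2\), we have \(U(\lambda)\geq R^{2}/2+7/4\), whereas
\[
v(\lambda)\leq\frac{R^{2}}2+\log2,\qquad
\sup_{\nu}\Bigl\{\inf_{\alpha}E_{\nu}[f(Y,\alpha(Y))]-\lambda\Tbc(\mu,\nu)\Bigr\}\leq\frac{R^{2}}2+\log2.
\]
Hence, for every \(K\in(0,2]\), Theorems~\ref{thm-minimax} and~\ref{thm-dpp} become false if \(\kappa\) is replaced by \(7200K^{-2}\).
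Their conclusions for balls fail at \(\delta=1+R^{2}\).
\end{thm}

\begin{proof}
\emph{Step 1: an informed forecast.}
Let \(m=Y_{1}-(1-e^{-\theta})X_{1}\). Then \(Y_{2}-m=Z_{2}\), where
\[
Z_{t}=\int_{1}^{t}e^{-\theta(2-s)}\md B_{s}+\int_{1}^{t}u_{s}\md s.
\]
The convex function \(\phi(z)=\log(2\cosh Rz)\) satisfies \(\phi(z)\geq R|z|\) and \(\phi''+(\phi')^{2}=R^{2}\).
By It\^o's formula,
\[
E\Bigl[f(Y,[m]_{R})-\frac12\int_{1}^{2}u_{s}^{2}\md s\,\Big|\,\cG_{1}\Bigr]\leq E\Bigl[\phi(Z_{2})-\frac12\int_{1}^{2}u_{s}^{2}\md s\,\Big|\,\cG_{1}\Bigr]\leq\frac{R^{2}}{2}+\log2.
\]
This proves the bound on \(v(\lambda)\).
Under a bi-causal coupling, \(E[\,[m]_{R}\,|\cF_{2}^{Y}]\) is \(\cF^{Y}_{1}\)-measurable, so it is an admissible forecast.
By Jensen's inequality it does at least as well as \([m]_{R}\).
This proves the second upper bound.

\emph{Step 2: a hidden perturbation.}
Let \(\vartheta\) be a \(\cG_{0}\)-measurable standard normal variable, and let \(u=\vartheta\) on \([0,1]\).
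On this interval, \(\mathrm{d}Y_{t}+\theta Y_{t}\md t=\vartheta(1+\theta t)\md t+\mathrm{d}B_{t}\).
So, given \(\cF_{1}^{Y}\), the variable \(\vartheta\) is Gaussian with some mean \(\hat\vartheta\) and with variance
\[
\Bigl(1+\int_{0}^{1}(1+\theta t)^{2}\md t\Bigr)^{-1}\geq\frac15.
\]
Put \(\varsigma=\sgn(\vartheta-\hat\vartheta)\), and let \(u=R\varsigma\) on \((1,2]\).
The expected cost is \(1+R^{2}\), and
\[
Y_{2}=X_{2}+\vartheta+R\varsigma=e^{-\theta}Y_{1}+(1-e^{-\theta})\vartheta+R\varsigma+\int_{1}^{2}e^{-\theta(2-s)}\md B_{s}.
\]
Since \(E[\varsigma|\cF_{1}^{Y}]=0\), every forecast \(\alpha\) satisfies
\[
E|Y_{2}-\alpha|\geq E[\varsigma(Y_{2}-\alpha)]=R+(1-e^{-\theta})E|\vartheta-\hat\vartheta|\geq R+\frac\theta5.
\]
The projection lowers the expected loss by at most
\[
R\,E\bigl[(|X_{2}+\vartheta|-R)^{+}\bigr]\leq\frac14E|X_{2}+\vartheta|^{2}\leq\frac34.
\]
So the expected loss of every forecast is at least \(R^{2}+9/4\).
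By \eqref{eqn-pen} and \eqref{eqn-ball}, we get \(U(1/2)\geq R^{2}/2+7/4\) and \(V(1+R^{2})\geq R^{2}+9/4\).

Finally, \(M/\lambda=8R^{2}=7200K^{-2}\).
For \(\delta=1+R^{2}\), Step~1 bounds both the sup--inf over \(\cB_{\delta}\) and \(\inf_{\lambda}\{\lambda\delta+v(\lambda)\}\) by \(R^{2}+\frac12+\log2\), which is less than \(V(\delta)\).
\end{proof}

In discrete time no penalty need be strong enough.

\begin{exam}\label{exam-disc}
Let \(X_{1}=\vartheta_{1}\) and \(X_{2}-X_{1}=\theta X_{1}+\vartheta_{2}\), where \(\theta>0\) and \(\vartheta_{1},\vartheta_{2}\) are independent standard normal variables.
Use the causal penalty with the discrete Cameron--Martin cost
\[
(y_{1}-x_{1})^{2}+\bigl((y_{2}-y_{1})-(x_{2}-x_{1})\bigr)^{2}.
\]
After seeing \(y_{1}\), the decision maker chooses \(a=\pm1\) and loses \(\ind_{\{a(y_{2}-y_{1})\leq0\}}\).

Fix any \(\lambda>0\).
In the recursion of \citet[Theorem 4.2]{jiang}, the last step has value \(\phi(-a\theta x_{1})\), where
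\[
\phi(z)=E\bigl[\bigl(1-\lambda((\vartheta_{2}-z)^{+})^{2}\bigr)^{+}\bigr]
\]
is smooth with \(\phi'>0\).
A decision maker who sees \(x_{1}\) therefore obtains \(E[\phi(-\theta|X_{1}|)]\).
Against a policy \(\alpha(y_{1})\), nature may choose between \(y_{1}=x_{1}\) and \(y_{1}=0\), and so obtains at least
\[
E\bigl[\max\{\phi(-\theta|X_{1}|),\ \phi(-\alpha(0)\theta X_{1})-\lambda X_{1}^{2}\}\bigr].
\]
The second entry is strictly larger for small \(X_{1}\) of sign opposite to \(\alpha(0)\).
By symmetry the resulting gain does not depend on \(\alpha\).
Thus \(U(\lambda)>v(\lambda)\) for every \(\lambda\).

Nature succeeds here by sending an interval of reference states to a single observation.
In continuous time this is impossible at finite cost, since \(\nu\ll\mu\) by Lemma~\ref{lem-basic}(ii).
\end{exam}

\end{document}
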